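\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\crn}{\mathsf{cr}}
\newcommand{\eb}{\mathsf{eb}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\tw}{\mathsf{tw}}
\title{Crossing Number above Euler's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Every drawing of a graph with $n\ge3$ vertices and $m$ edges has at least $m-3n+6$ crossings. We prove that one can decide in time $f(k)\cdot n^3$ whether $m-3n+6+k$ crossings suffice. The same holds when the guarantee is Euler's bound of an arbitrary induced subgraph. Hence the crossing number is fixed-parameter tractable parameterized by its distance from the best such bound. This parameter never exceeds the crossing number, and it can be zero on graphs whose crossing number and treewidth are both unbounded.

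In the drawings we look for, crossings may occupy every part of a large grid, so the usual search for a planar region fails. Our main tool compares two drawings that are locally tight for Euler's bound. They need not coincide, but they share an uncrossed separating cycle along which they can be glued.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crn(G)$ of a graph $G$ is the least number of crossings in a drawing of $G$. Computing it is \textsf{NP}-hard~\cite{GJ}, even for graphs that become planar after deleting one edge~\cite{CM}. Grohe~\cite{Grohe} proved that deciding $\crn(G)\le c$ is fixed-parameter tractable (\textsf{FPT}) in $c$. Kawarabayashi and Reed~\cite{KR} made the dependence on the size of $G$ linear, and Lokshtanov, Panolan, Saurabh, Sharma, Xue, and Zehavi~\cite{LPSSXZ} obtained the running time $2^{O(c\log c)}n$.

These algorithms are efficient when few crossings are needed, which is never the case if the graph has many edges. Indeed, for a graph with $n\ge3$ vertices and $m$ edges, Euler's formula gives
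\[
\crn(G)\ \ge\ \eb(G):=m-3n+6 .
\]
A graph of average degree seven therefore needs linearly many crossings. When a lower bound forces the solution to be large, the relevant parameter is the distance from that bound~\cite{MR,GM}. This leads to the following question.

\begin{quote}
\textsl{Is the crossing number fixed-parameter tractable when parameterized by the number of crossings beyond those forced by Euler's formula?}
\end{quote}

\subsection{Drawings close to Euler's bound}

Our first result answers the question positively.

\begin{theorem}\label{thm:main}
There are a computable function $f$ and an algorithm that, given a graph $G$ with $n\ge3$ vertices and $m$ edges and an integer $k\ge0$, decides in time $f(k)\cdot n^3$ whether $\crn(G)\le m-3n+6+k$.
\end{theorem}

For example, adding both diagonals to every face of a $3$-connected plane quadrangulation gives a graph with $\crn(G)=\eb(G)=n-2$, and such graphs have unbounded treewidth.

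\paragraph{Reducing a graph that has crossings everywhere.}
Grohe's algorithm uses the irrelevant vertex technique of Robertson and Seymour~\cite{RS13}: a large grid contains a region that no crossing touches, and this region can be simplified. In the example above there is no such region. We use the scheme of Fomin, Golovach, Morelle, and Thilikos~\cite{FGMT} for solutions that occupy a whole grid. One solves the problem on a central region of bounded treewidth, and glues this local solution to a solution of the remainder along a curve on which the two agree. In~\cite{FGMT} the curve comes from a flat wall, whose nonplanar parts lie behind separations of order at most three. Our crossings are not confined in this way, and they can create arbitrarily large clique minors. We obtain the curve from a minimum vertex cut instead (Lemma~\ref{lem:glue}).

\paragraph{On the choice of the invariant.}
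Euler's formula also bounds the genus from below. For the genus the analogue of Theorem~\ref{thm:main} fails already at $k=0$, unless $\mathsf P=\mathsf{NP}$: Thomassen~\cite{Thomassen} proved that deciding whether a graph triangulates a surface is \textsf{NP}-complete.

\subsection{Extension to dense subgraphs}

Euler's bound may be negative for $G$ and large for one of its subgraphs. We prove the following stronger statement, whose case $U=V(G)$ is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sub}
There are a computable function $f$ and an algorithm that, given an $n$-vertex graph $G$, a set $U\subseteq V(G)$ with $|U|\ge3$, and an integer $k\ge0$, decides in time $f(k)\cdot n^3$ whether $\crn(G)\le\eb(G[U])+k$.
\end{theorem}

Let $\eb^*(G)$ be the maximum of $0$ and of $\eb(G[U])$ over all $U$ with $|U|\ge3$. An optimal $U$ can be found in polynomial time, since maximizing $|E(G[U])|-3|U|$ over the sets containing a fixed triple is a minimum cut problem. It satisfies $\eb(G[U])\ge\eb^*(G)-3$. Trying $k=0,1,\dots$ in Theorem~\ref{thm:sub} gives the following.

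\begin{corollary}
The crossing number can be computed in time $g\big(\crn(G)-\eb^*(G)\big)\cdot n^{O(1)}$ for a computable function $g$.
\end{corollary}

This parameter is at most $\crn(G)$, so the corollary extends the fixed-parameter tractability in the number of crossings.

\subsection{Related work}

The closest earlier result is the cubic-time recognition of hole-free $4$-map graphs by Chen, Grigni, and Papadimitriou~\cite{CGP}. They observed that the $3$-connected ones are the triangulated $1$-planar graphs; see also Brandenburg~\cite{Brandenburg}. These are exactly the graphs with $\crn(G)=\eb(G)$, by~\eqref{eq:excess} and Lemma~\ref{lem:kite} below (the count of their crossings appears, for instance, in~\cite{GHMTZ}). Thus the case $k=0$ of Theorem~\ref{thm:main} was known. Guessing the irregular parts of a drawing and calling that algorithm leads only to running times of the form $n^{O(k)}$. To our knowledge, fixed-parameter tractability above Euler's bound was open.

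The framework of Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{CH} covers many variants of the crossing number, with the total number of crossings as a parameter. Among structural parameters, the problem is \textsf{FPT} in the vertex cover number~\cite{HS} and \textsf{NP}-hard for constant pathwidth~\cite{HK}. Our treatment of the part of $G$ outside $U$, and our logical encoding of boundedly many crossings, follow Grohe~\cite{Grohe}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the definitions and describes drawings close to Euler's bound. Section~\ref{sec:alg} derives Theorem~\ref{thm:sub} from three lemmas. Section~\ref{sec:compare} proves the gluing lemma, and Sections~\ref{sec:reduce} and~\ref{sec:mso} prove the three lemmas. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $N_G(X)$ and $N_G[X]$ for the open and closed neighborhoods of $X$, and $\tw$ for treewidth. The notation $O_k(\cdot)$ hides a computable function of $k$. Whether $\tw(G)\le w$ can be tested, and a tree decomposition found, in time $O_w(n)$~\cite{Bodlaender}.

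\paragraph{Drawings.}
All drawings are on the sphere and are \emph{simple}. This means that edges are simple arcs with no vertex in their interior, two edges share at most one point (a common end or a proper crossing), and no three edges cross at one point. Every graph $G$ has such a drawing with $\crn(G)$ crossings. We write $\crn(D)$ for the number of crossings of a drawing $D$, and $D|H$ for its restriction to a subgraph $H$.

The \emph{planarization} of a drawing is the simple plane graph obtained by turning each crossing into a vertex. Its edges are called \emph{segments}, and its faces are the faces of the drawing. A \emph{triangle} is a face bounded by a $3$-cycle.

\paragraph{Instances and excess.}
An \emph{instance} is a pair $(G,U)$ with $U\subseteq V(G)$ and $|U|\ge3$. Throughout, $H=G[U]$. A \emph{bridge} is a component of $G-U$ together with its edges to $U$ and their ends in $U$. These ends are its \emph{attachments}. A crossing is \emph{external} if one of its two edges is not in $H$.

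The \emph{excess} of a drawing $D$ of $G$ is $\exc(D)=\crn(D)-\eb(H)$, and we put $\exc(G,U)=\crn(G)-\eb(H)$. Let $P$ be the planarization of $D|H$. Each crossing adds one vertex and two edges, so
\begin{equation}\label{eq:excess}
\exc(D)=\big(3|V(P)|-6-|E(P)|\big)+\#\{\text{external crossings of }D\}.
\end{equation}
The first term is the number of edges needed to extend $P$ to a triangulation. In particular, $\exc(D)=0$ if and only if all faces of $D|H$ are triangles and there is no external crossing.

\paragraph{Kites and regular vertices.}
A crossing is a \emph{kite} if its four incident faces are triangles.

\begin{lemma}\label{lem:kite}
The four neighbors of a kite in the planarization are vertices of the drawn graph, and consecutive ones are joined by uncrossed edges.
\end{lemma}
\begin{proof}
Suppose that a kite $x$ is joined by a segment of an edge $e$ to another crossing $x'$. Let $g$ and $g'$ be the other edges through $x$ and $x'$. They are distinct, since $e$ and $g$ meet only once. The two triangles at the segment $xx'$ have distinct third corners, and both corners lie on $g$ and on $g'$. This is impossible in a simple drawing. The second statement follows by looking at the four triangles.
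\end{proof}

We call these four neighbors the \emph{vertices} of the kite, and the two crossing edges its \emph{diagonals}. The vertices of a kite form a clique, and each diagonal is crossed only once.

A vertex is \emph{regular} in a drawing if all its incident faces are triangles and every crossing adjacent to it in the planarization is a kite. Every edge at a regular vertex is uncrossed or is a diagonal of a kite. A vertex that is regular in a drawing of $H$ is also regular in the restriction to its component.

\paragraph{Clean vertices.}
Let $D$ be a drawing of $G$. A vertex $u\in U$ is \emph{clean} if it is regular in $D|H$, no edge of $H$ at $u$ has an external crossing, and no bridge attached to $u$ has a crossed edge.

\begin{lemma}\label{lem:few}
Let $D$ be a drawing of $G$ with $\exc(D)\le k$.
\begin{enumerate}
\item[(a)] At most $4k$ crossings of $D|H$ are not kites of $D|H$.
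\item[(b)] At most $27k$ vertices of $U$ are not clean.
\item[(c)] A bridge with a clean attachment is uncrossed and lies in a triangle of $D|H$. Its attachments form a clique of size at most three.
\item[(d)] $G$ has at most $4n+9k$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $P$ to a triangulation by adding at most $k$ edges. A vertex of $P$ on a face that is not a triangle lies on one of the two triangles at some new edge. So there are at most $4k$ such vertices, and (a) follows. An irregular vertex is one of them, or is adjacent to a crossing among them. Hence at most $16k$ vertices are irregular.

At most $2k$ vertices are ends of an edge of $H$ with an external crossing. At most $2k$ bridges have a crossed edge. Apart from its attachments, a bridge that crosses $H$ exactly $j$ times lies in at most $j+1$ faces of $P$. So these bridges meet at most $3k$ faces in total. Each of their attachments lies on one of these faces, and hence at most $9k$ of their attachments are regular. This proves (b). Statement (c) follows from the definition.

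Let $\kappa$ be the number of kites of $D|H$. Distinct kites have distinct faces, so $4\kappa\le2|V(P)|\le2(n+\kappa+4k)$. Thus $\kappa\le n+4k$ and $\crn(D)\le n+9k$. Euler's bound for $G$ now gives (d).
\end{proof}

\paragraph{Treewidth and nests.}
If $P$ is the planarization of a drawing of a graph $M$, then
\begin{equation}\label{eq:tw}
\tw(M)\le4\tw(P)+3 .
\end{equation}
To see this, replace each crossing, in every bag of a tree decomposition of $P$, by the four ends of its two edges.

A \emph{nest of depth $s$} in a plane graph consists of disjoint cycles $Z_1,\dots,Z_s$ bounding closed discs $\Delta_1\subset\dots\subset\Delta_s$. We call $\Delta_s$ the \emph{disc} of the nest. We use two known facts. The second is the planar grid theorem, with the nests taken in disjoint subwalls of a large wall.

\begin{proposition}\label{prop:planar}
\begin{enumerate}
\item[(a)] A planar graph of radius $\varrho$ has treewidth at most $3\varrho+1$~\cite{RS3}.
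\item[(b)] There is a constant $c$ such that every plane graph of treewidth at least $cs\sqrt N$ contains $N$ nests of depth $s$ with pairwise disjoint discs~\cite{RST}. They can be found in time $O_{s,N}(n^2)$ (see~\cite{Grohe} for finding the wall).
\end{enumerate}
\end{proposition}

Given $k$, put
\[
r=162k+7\qquad\text{and}\qquad\rho=r+2 .
\]
By~\eqref{eq:tw} and Proposition~\ref{prop:planar}(b), we can fix an integer $t=t(k)\ge48\rho+20$ with the following property: every planarization of a graph of treewidth more than $t$ contains $31k+4$ nests of depth $2\rho+2$ with pairwise disjoint discs.

\section{The algorithm}\label{sec:alg}

\subsection{Proof of Theorem~\ref{thm:sub}}

A crossing in a drawing of a subgraph of $G$ is a \emph{clique crossing} if its two edges have no other crossing and their four ends are pairwise adjacent in $G$. The first lemma handles bounded treewidth.

\begin{lemma}\label{lem:mso}
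Let $G$ have treewidth at most $w$, let $E_0\subseteq E(G)$, and let $p\ge0$. Consider the pairs $(F',D')$ where $F'\subseteq E_0$ and $D'$ is a drawing of $G-F'$ in which all but at most $p$ crossings are clique crossings. In time $O_{w,p}(n)$ one can either report that there is no such pair, or find a set $F\subseteq E_0$ and a drawing $D$ of $G-F$ with $|F|+\crn(D)\le|F'|+\crn(D')$ for all such pairs.
\end{lemma}

The next two lemmas reduce the instance. Two instances are \emph{equivalent} (for the given $k$) if both or neither have excess at most $k$. In both lemmas, $G$ is connected and has at most $4n+9k$ edges.

\begin{lemma}\label{lem:bridge}
If some bridge has treewidth more than $t$, then in time $O_k(n^2)$ one can either report that $\exc(G,U)>k$ or find an equivalent instance with fewer vertices.
\end{lemma}

\begin{lemma}\label{lem:dense}
If every bridge has treewidth at most $t$ and $\tw(H)>t$, then in time $O_k(n^2)$ one can either report that $\exc(G,U)>k$ or find an equivalent instance with fewer vertices.
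\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The algorithm works in rounds. A round first makes $G$ connected by repeatedly adding an edge between two components. This does not change $\crn(G)$. Whenever the new edge has both ends in $U$, we decrease $k$ by one, and we reject if $k$ becomes negative. We also reject if $G$ has more than $4n+9k$ edges, by Lemma~\ref{lem:few}(d). If a bridge or $H$ has treewidth more than $t$, we apply Lemma~\ref{lem:bridge} or Lemma~\ref{lem:dense}, and either reject or start a new round. There are at most $n$ rounds, each taking time $O_k(n^2)$.

It remains to treat the case where $H$ and all bridges have treewidth at most $t$. Suppose that $G$ has a drawing $D$ of excess at most $k$. After deleting the vertices of $U$ that are not clean, every bridge is attached to a clique of size at most three. Hence $\tw(G)\le t+3+27k$, and we reject if this fails. Moreover, a crossing of $D$ that is not a clique crossing is of one of three kinds:
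\begin{itemize}
\item an external crossing (at most $k$);
\item a crossing of $D|H$ that is not a kite (at most $4k$);
\item a kite of $D|H$ with an external crossing on a diagonal (at most $k$).
\end{itemize}
We therefore apply Lemma~\ref{lem:mso} with $E_0=\emptyset$ and $p=6k$, and accept if and only if it returns a drawing with at most $\eb(H)+k$ crossings.
\end{proof}

\subsection{Outline of the technique}

The main work is in Lemma~\ref{lem:dense}. We find a region of $H$ that has radius $\Theta(k+1)$ and a drawing of excess zero, and we replace its center by a single vertex. The region is divided into $27k+1$ concentric windows. In a drawing of excess at most $k$, one of the windows contains only clean vertices, so it is drawn with triangles and kites alone. The local drawing has the same property.

The two drawings of this window may still differ. A minimum cut across the window spans an uncrossed cycle in each of them, but the cycles may visit the cut in different orders and may have their chords on different sides. We show that each disagreement allows us to push one vertex of the cut across the window. An extremal choice of the cut removes all disagreements. We can then keep the global drawing outside the cycle and use the local drawing inside.

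\section{Comparing drawings}\label{sec:compare}

\subsection{Separators of regular vertices}

\begin{lemma}\label{lem:cycle}
Let $M$ be a connected graph with a drawing, and let $S$ be a set of regular vertices. Suppose that $M-S$ has distinct components $R_1,R_2$ with $N_M(R_1)=N_M(R_2)=S$. Then:
\begin{enumerate}
\item[(a)] the uncrossed edges of $M[S]$ form a cycle $C$ with $V(C)=S$;
\item[(b)] $M-S$ has no other component, and $R_1,R_2$ lie on different sides of $C$;
\item[(c)] every other edge of $M[S]$ is a diagonal of a kite that has a vertex outside $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be a component of the plane graph formed by $S$ and the uncrossed edges of $M[S]$. The drawing of $R_i$, together with the interiors of its edges to $S$, is connected and disjoint from $Q$. So it lies in a face $F_i$ of $Q$.

Consider a segment $uw$ that is not in $Q$, with $u\in V(Q)$. Then $w$ is a vertex of $M-S$ or a kite. In the first case, label $w$ by its component of $M-S$. In the second case, label $w$ by the unique component of $M-S$ that meets its four vertices, or by $\emptyset$ if there is none. By Lemma~\ref{lem:kite}, two labelled points joined by a segment have the same label.

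Since $Q$ is connected, $F_i$ has a single boundary walk. Two segments that leave $Q$ into $F_i$ consecutively along this walk lie on a common face of the drawing. This face is a triangle, so their labelled ends are equal or adjacent. Hence all segments leaving $Q$ into $F_i$ have the same label. One of them starts an edge to $R_i$, so this label is $R_i$. In particular $F_1\ne F_2$, and some cycle $C$ of $Q$ separates $F_1$ from $F_2$.

Every vertex of $S$ has edges to both $R_1$ and $R_2$, so $V(C)=S$. Suppose that $Q$ has an edge outside $C$, say on the side of $R_1$. It splits that side into two parts. Then $R_1$ and its edges lie in one part, whose boundary misses a vertex of $S$, a contradiction. Thus $Q=C$, and every segment leaving $C$ has label $R_1$ or $R_2$. As $M$ is connected, this gives (b) and (c).
\end{proof}

We call the edges in (c) the \emph{chords} of $C$. Two chords whose ends alternate on $C$ lie on different sides of $C$. Otherwise they would cross, forming a kite with all four vertices in $S$.

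\subsection{Windows and cuts}

A \emph{window} is a graph $\Gamma$ with two sets $I,J\subseteq V(\Gamma)$ at distance at least five in $\Gamma$. We write $W=V(\Gamma)$. A \emph{frame} of the window is a connected graph $M$ with a partition $V(M)=X\cup W\cup Y$ such that $M[W]=\Gamma$, the graphs $M[X]$ and $M[Y]$ are nonempty and connected, $N_M(X)=I$, and $N_M(Y)=J$. The aim of this section is the following.

\begin{lemma}[Gluing lemma]\label{lem:glue}
Let $M_1,M_2$ be frames of the same window, with drawings $D_1,D_2$ in which all vertices of $W$ are regular. There is a set $S\subseteq W$ and a cycle $C$ on $S$ such that, in both drawings, Lemma~\ref{lem:cycle} applies to $S$ and yields $C$, with $X\subseteq R_1$ and $Y\subseteq R_2$. Moreover, each vertex and edge of $\Gamma$ outside $C$ lies on the side of $X$ in both drawings or on the side of $Y$ in both drawings.
\end{lemma}

Fix $M_1,M_2,D_1,D_2$ as in the lemma. A \emph{cut} is a subset of $W\setminus(I\cup J)$ that meets every $I$--$J$ path of $\Gamma$. For example, $N_\Gamma(I)$ is a cut. Let $S$ be a cut of minimum size, and let $A(S)$ and $B(S)$ be the sets of vertices reachable in $\Gamma-S$ from $I$ and from $J$. In each frame, $X\cup A(S)$ and $Y\cup B(S)$ induce components of $M_i-S$. By minimality, both have neighborhood $S$.

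Thus Lemma~\ref{lem:cycle} gives a cycle $C_i(S)$ in $D_i$, whose sides we call the \emph{$X$-side} and the \emph{$Y$-side}. It also gives $W=A(S)\cup S\cup B(S)$.

A vertex $y\in A(S)$ \emph{guards} $b\in S$ if every path from $I$ to $b$ in $\Gamma[A(S)\cup\{b\}]$ contains $y$. Minimum cuts, the sets $A(S)$ and $B(S)$, and guarding depend only on the window. The next two lemmas also hold with $(X,I,A)$ and $(Y,J,B)$ exchanged.

\begin{lemma}\label{lem:chord}
Let $ac$ be a chord of $C_i(S)$ on the $X$-side. There are $b\in S$ and $y\in A(S)$ such that $abc$ is a path of $C_i(S)$, $y$ guards $b$, and $ay$ and $cy$ are uncrossed edges. The chord lies in the part of the $X$-side bounded by the cycle $abcy$.
\end{lemma}
\begin{proof}
The chord splits the $X$-side into two parts. It is crossed by exactly one edge $yz$, the other diagonal of its kite, and $y,z$ lie in different parts or on their boundaries. Both are adjacent to $a\notin I$, so neither is in $X$. Hence the drawing of $M_i[X]$ does not meet the chord and lies in one part, say that of $y$. An edge from $X$ to $z$ would cross the chord, so $z\notin I$. Also $z\notin J$, because $z\in A(S)\cup S$.

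Let $T$ be the set of vertices of $S\setminus\{a,c\}$ on the boundary of the part of $z$. It is nonempty because $ac$ is not an edge of the cycle. A path from $I$ that first meets $S$ in $T$ must cross the chord before doing so, and therefore uses the edge $yz$. Consequently $(S\setminus T)\cup\{z\}$ is a cut. By minimality, $T$ consists of one vertex $b$.

There is a path from $I$ to $b$ in $\Gamma[A(S)\cup\{b\}]$, and every such path contains $y\ne b$. So $y\in A(S)$ and $y$ guards $b$. The edges $ay$ and $cy$ are uncrossed by Lemma~\ref{lem:kite}. They lie in the part of $y$, which gives the last statement.
\end{proof}

We call $b$ the \emph{tip} of the chord and $y$ its \emph{exit}.

\begin{lemma}[Pushing]\label{lem:push}
Suppose that $y\in A(S)\setminus I$ guards $b\in S$, and let $S'=(S\setminus\{b\})\cup\{y\}$. Then $S'$ is a minimum cut and $A(S')\subsetneq A(S)$. For $i\in\{1,2\}$, let $b^-,b^+$ be the neighbors of $b$ on $C_i(S)$. Then:
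\begin{enumerate}
\item[(a)] $C_i(S')$ is obtained from $C_i(S)$ by replacing $b$ with $y$.
\item[(b)] A chord of $C_i(S')$ other than $b^-b^+$ is on the $Y$-side if and only if it is a chord of $C_i(S)$ on the $Y$-side. In particular, all chords at $y$ are on the $X$-side.
\item[(c)] If $b^-b^+$ is a chord of $C_i(S)$ that is on the $Y$-side, or is on the $X$-side with tip $b$ and exit $y$, then it is on the $Y$-side of $C_i(S')$.
\end{enumerate}
\end{lemma}
\begin{proof}
A path that starts in $I$ and avoids $S'$ also avoids $S$, since its first vertex in $S$ could only be $b$, and $y$ guards $b$. So $S'$ is a minimum cut and $A(S')\subseteq A(S)\setminus\{y\}$.

The path $C_i(S)-b$ consists of uncrossed edges inside $S'$, so it is contained in $C_i(S')$. This proves (a). The path $b^-yb^+$ runs through the $X$-side of $C_i(S)$. Hence the new $Y$-side is the union of the old $Y$-side and the part $\Theta$ of the old $X$-side bounded by $b^-bb^+y$. The only possible chord of $C_i(S')$ inside $\Theta$ is $b^-b^+$. This gives (b), and (c) follows from Lemma~\ref{lem:chord}.
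\end{proof}

\subsection{The two cycles coincide}

\begin{lemma}\label{lem:same}
For every minimum cut $S$, we have $C_1(S)=C_2(S)$.
\end{lemma}
\begin{proof}
Suppose otherwise. Chords, sides, and tips refer to $D_1$ unless we say differently. A noncrossing Hamiltonian cycle on points in convex position is their boundary polygon. Hence $C_2(S)$ has two edges whose ends alternate on $C_1(S)$. They are chords, one on each side.

Write one of them as $ac$, with tip $b$. By alternation, the other one is $bd$ for some $d$. Its tip is a neighbor of $b$ on $C_1(S)$, say $c$. Thus $abcd$ is a path of $C_1(S)$, and these four vertices are pairwise at distance at most two in $\Gamma$. Since $I$ and $J$ are at distance at least five, we may assume by symmetry that none of the four has a neighbor in $I$.

A \emph{twist} of a minimum cut $S$ is a path $abcd$ of $C_1(S)$ such that
\begin{enumerate}
\item[(T1)] $ac$ and $bd$ are edges of $C_2(S)$;
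\item[(T2)] whichever of $ac,bd$ is on the $X$-side has its tip in $\{b,c\}$;
\item[(T3)] if $|S|=4$, then $bc$ is an edge of $C_2(S)$.
\end{enumerate}
If $|S|\ge5$, the path found above is a twist. If $|S|=4$, we obtain a twist by renaming the four vertices. Let $ac$ be the chord on the $X$-side and let $b$ be its tip, and choose $c$ to be the neighbor of $b$ on $C_2(S)$ among the two ends of this chord.

Now fix $a$ and $d$. Among all minimum cuts that have a twist with ends $a$ and $d$, choose $S$ with $|A(S)|$ minimum. Reversing the twist if necessary, we may assume that $ac$ is on the $X$-side, with tip $b$. Its exit $y$ is adjacent to $a$, so $y\notin I$. Let $S'=(S\setminus\{b\})\cup\{y\}$. By Lemma~\ref{lem:push}, $aycd$ is a path of $C_1(S')$ satisfying (T1) and (T3), and $yd$ is on the $X$-side. We show that the tip of $yd$ is $c$. Then $aycd$ is a twist of $S'$, which contradicts $A(S')\subsetneq A(S)$.

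If $|S|\ge5$, then $c$ is the only common neighbor of $y$ and $d$ on $C_1(S')$, and we are done. So let $|S|=4$, and suppose that $yd$ has tip $a$ and exit $w$. As $w$ is adjacent to $d$, we have $w\notin I$. By (T1) and (T3), $C_2(S')$ is the cycle $acyd$. In $D_2$, the edge $ay$ is therefore a chord, and it is on the $X$-side by Lemma~\ref{lem:push}(b). It has a tip $b'\in\{c,d\}$ and an exit $w'$ adjacent to $a$.

Since $w$ guards $a$, every path from $I$ to $w'$ in $\Gamma[A(S')]$ contains $w$. Since $w'$ guards $b'$, it follows that $w$ guards $b'$ too. Thus $(S'\setminus\{a,b'\})\cup\{w\}$ is a smaller cut, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
By Lemma~\ref{lem:same}, each minimum cut spans the same cycle in both drawings. Call a chord \emph{discordant} if it is on the $X$-side in one drawing and on the $Y$-side in the other. Choose a minimum cut $S$ with the fewest discordant chords.

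Suppose that $ac$ is discordant, say on the $X$-side in $D_1$ with exit $y$, and on the $Y$-side in $D_2$ with exit $y'$. Both exits are adjacent to $a$, so $y\notin I$ or $y'\notin J$. By symmetry, assume that $y\notin I$, and replace the tip of $ac$ in $D_1$ by $y$. By Lemma~\ref{lem:push}(c), the chord $ac$ is now on the $Y$-side in both drawings. By Lemma~\ref{lem:push}(b), no new discordant chord appears. This contradicts the choice of $S$.

So no chord is discordant. The vertices of $A(S)$ and their edges are on the $X$-side in both drawings, and those of $B(S)$ are on the $Y$-side.
\end{proof}

\section{Reducing the treewidth}\label{sec:reduce}

Throughout this section, $G$ is connected.

\subsection{Replacing the center of a patch}

For $L\subseteq U$, the \emph{local instance} $(G_L,U_L)$ is defined as follows. The graph $G_L$ consists of $H[N_H[L]]$, all bridges with an attachment in $L$, and a new vertex $o$ adjacent to all of $N_H(L)$. We put $U_L=N_H[L]\cup\{o\}$.

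Let $v\in L$, and let $\hat H$ be the component of $H$ containing $v$. The pair $(L,v)$ is a \emph{patch} if
\begin{enumerate}
\item[(P1)] $H[L]$ is connected, $\hat H-L$ is nonempty and connected, and the distance in $H$ from $v$ to $N_H(L)$ is at least $r+2$;
\item[(P2)] every bridge with an attachment in $L$ has all its attachments in $N_H[L]$;
\item[(P3)] for some set $F$ of edges of $H[N_H(L)]$, the instance $(G_L-F,U_L)$ has a drawing of excess zero.
\end{enumerate}

\begin{lemma}\label{lem:replace}
Given a patch and a drawing as in (P3), one can find in linear time an equivalent instance with fewer vertices.
\end{lemma}
\begin{proof}
Let $G^\circ=G_L-F$ and $H^\circ=G^\circ[U_L]$, and let $D^\circ$ be the given drawing. The graph $H^\circ$ is connected, and all its vertices are clean in $D^\circ$.

We begin with an observation on drawings of excess zero. Let $C$ be a cycle given by Lemma~\ref{lem:cycle}, and consider a bridge whose attachments all lie on $C$. The bridge is uncrossed and lies in a triangle, so its attachments are pairwise joined by edges of $C$. There are at most two of them, since neither side of $C$ is a face. Therefore:
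\begin{equation}\label{eq:move}
\text{such a bridge can be drawn without crossings alongside $C$, on either side.}
\end{equation}
This holds in any drawing in which $C$ is uncrossed.

\paragraph{Layers.}
The \emph{depth} of a vertex of $N_H[L]$ is its distance in $H$ from $N_H(L)$. For $0\le i\le r$, let $L_i$ be the vertex set of the component containing $v$ of the subgraph of $H[L]$ induced by the vertices of depth more than $i$. Then $L=L_0\supseteq\dots\supseteq L_r$ and $|L_r|\ge2$, and all vertices of $N_H(L_i)$ have depth $i$. A shortest path from a vertex of $L\setminus L_i$ to $N_H(L)$ avoids $L_i$. Hence $\hat H-L_i$ and $H^\circ-L_i$ are connected.

\paragraph{The new instance.}
Each vertex of $N_H(L_r)$ has a neighbor of depth $r-1$, which is joined to $o$ through vertices of smaller depth. So Lemma~\ref{lem:cycle} applies to $N_H(L_r)$ in $D^\circ|H^\circ$. It gives an uncrossed cycle $C^*$ that bounds a disc $\Delta^*$ whose interior contains, among the vertices of $H^\circ$, exactly $L_r$.

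Delete from $G$ the set $L_r$, the chords of $C^*$ drawn in $\Delta^*$, and the bridges attached to $L_r$ (keeping their attachments outside $L_r$). Add a vertex $v'$ adjacent to all of $C^*$. Let $G'$ be the resulting graph, and let $U'=(U\setminus L_r)\cup\{v'\}$. The deleted bridges had all their attachments in $N_H[L_r]$, so $G'$ is connected. It has fewer vertices than $G$.

The same operation applied to $G^\circ$ gives a graph $G^{\circ\prime}$. This graph also has a drawing of excess zero: replace the interior of $\Delta^*$ by the star at $v'$, and use~\eqref{eq:move} for the remaining bridges that were drawn there.

\paragraph{Windows.}
For $0\le j\le27k$, let $W_j=L_{6j}\setminus L_{6j+6}$. Let $I_j$ be the set of vertices of depth $6j+1$ in $L_{6j}$, and let $J_j=N_H(L_{6j+6})$. The vertices of $J_j$ have depth $6j+6$, so $(H[W_j],I_j,J_j)$ is a window. The graphs $\hat H$ and $H^\circ$ are frames of it, with $Y=L_{6j+6}$ and with $X$ the complement of $L_{6j}$. Since $6j+6<r$, the operation above changes these two graphs only inside $Y$, and $Y$ stays connected. So the two modified graphs are frames of the same window.

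\paragraph{Equivalence.}
Let $G_1$ be one of $G,G'$ and let $G_2$ be the other. Let $H_1$ and $H_2$ be their subgraphs induced by the corresponding sets $U$ and $U'$. Let $D$ be a drawing of $G_1$ with $\exc(D)\le k$. Let $D_0$ be the drawing of excess zero of the local graph of $G_2$, that is, of $G^\circ$ if $G_2=G$ and of $G^{\circ\prime}$ if $G_2=G'$. We construct a drawing of $G_2$ of excess at most $k$.

The sets $W_j$ are disjoint. By Lemma~\ref{lem:few}(b), one of them, $W$, contains only vertices that are clean in $D$. Let $M_1$ be the component of $H_1$ containing $W$, and let $M_2$ be the local graph of $G_2$ without its bridges. Apply Lemma~\ref{lem:glue} to $D|M_1$ and $D_0|M_2$. We obtain a cycle $C$ on a set $S\subseteq W$. Its vertices are clean, so $C$ is uncrossed in $D$ and in $D_0$.

Each component of $G_1-S$ lies on one side of $C$ in $D$ and has a neighbor in $S$. By (P2), the components are as follows:
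\begin{itemize}
\item the one containing $X$, which is on the $X$-side;
\item the one formed by $Y\cup B(S)$ and the bridges attached to this set, which is on the $Y$-side;
\item bridges whose attachments all lie in $S$.
\end{itemize}
The same description holds for the local graph in $D_0$. Erase the bridges of the third kind from both drawings. Then glue the $X$-side of $D$ to the $Y$-side of $D_0$ along $C$, taking a mirror image if necessary. Finally, reinsert the erased bridges by~\eqref{eq:move}. By Lemma~\ref{lem:glue}, each chord of $C$ is drawn exactly once. The graphs $G_1$ and $G_2$ differ only on the $Y$-side, so the result is a drawing $D^*$ of $G_2$.

Every external crossing of $D^*$ is an external crossing of $D$. The planarization of $D^*|H_2$ arises from that of $D|H_1$ by replacing one side of $C$ with a triangulated disc. A disc bounded by $C$ with $i$ interior vertices has at most $3i+|S|-3$ interior edges, with equality when it is triangulated. So neither term of~\eqref{eq:excess} increases, and $\exc(D^*)\le k$.
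\end{proof}

\subsection{Finding a patch}

For $v\in U$, let $\hat H$ be the component of $H$ containing $v$. Delete from $\hat H$ the ball of radius $\rho$ around $v$. If a remaining component has more than half of the vertices of $\hat H$, call its vertex set $K_v$. In that case, let $L(v)$ be the vertex set of the component of $\hat H-N_H[K_v]$ containing $v$.

\begin{lemma}\label{lem:exists}
Suppose that $\exc(G,U)\le k$, that $\tw(H)>t$, and that every bridge has treewidth at most $t$. Then, for some $v\in U$, the pair $(L(v),v)$ is a patch and $\tw(G_{L(v)})\le t+3$.
\end{lemma}
\begin{proof}
Fix a drawing $D$ of excess at most $k$ and a component $\hat H$ of $H$ with $\tw(\hat H)>t$. Call a vertex $v$ of $\hat H$ \emph{good} if $K_v$ exists and contains every vertex of $\hat H$ that is not clean. We first show that a good vertex exists.

The planarization of $D|\hat H$ has $31k+4$ nests of depth $s=2\rho+2$ with disjoint discs. By Lemma~\ref{lem:few}, one of these discs contains only clean vertices of $\hat H$, contains no crossing of $D|\hat H$ other than kites, and contains fewer than half of the vertices of $\hat H$. Let $Z_1,\dots,Z_s$ be its nest. No two kites are adjacent, so $Z_1$ contains a vertex $v$ of $\hat H$. Every edge of $\hat H$ at a clean vertex has at most two segments, and $Z_s$ is at least $2\rho+1$ segments away from $v$. Hence the ball of radius $\rho$ around $v$ lies in the interior of the disc.

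The vertices of $\hat H$ on $Z_s$ induce a connected graph, since consecutive ones are adjacent or are vertices of one kite. From any vertex outside the disc, follow a path of $\hat H$ towards $v$ until it first meets $Z_s$. It does so at a vertex of $\hat H$ or at a kite. In the latter case, the preceding vertex of the path is a vertex of that kite, and so it is adjacent to a vertex on $Z_s$. Thus all vertices outside the interior of the disc lie in one component after the ball is deleted. This shows that $v$ is good.

Now choose a good vertex $v$ with $K_v$ as large as possible. Every vertex $u$ of $\hat H$ is within distance $\rho+1$ of $K_v$. Otherwise the ball around $u$ would avoid $N_H[K_v]$, and $u$ would be good with $K_u\supsetneq K_v$.

Let $L=L(v)$. The vertices of $N_H(K_v)$ are at distance exactly $\rho$ from $v$, and the ball of radius $\rho-1$ is contained in $L$. So $N_H(L)=N_H(K_v)$. All vertices of $N_H[L]$ are clean. By Lemma~\ref{lem:cycle}, $N_H(L)$ spans an uncrossed cycle $C$, and $K_v$ and $L$ are the only components of $\hat H-V(C)$. This gives (P1). Lemma~\ref{lem:few}(c) gives (P2).

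For (P3), let $F$ be the set of chords of $C$ on the side of $K_v$. Keep from $D$ only the graph $H[N_H[L]]-F$ and the bridges attached to $L$. Draw $o$ and its edges on the side of $C$ that is now empty. There is no external crossing. Ignoring the bridges, every face on the side of $L$ is incident with a regular vertex or a kite, so it is a triangle. The faces at $o$ are triangles as well. Thus the excess is zero.

Finally, in $H[N_H[L]]$ every vertex is within distance $\rho$ of $C$, and every vertex of $C$ is within distance $\rho$ of $v$. Each edge has at most two segments, so the planarization of this graph has radius at most $4\rho+1$. By Proposition~\ref{prop:planar}(a) and~\eqref{eq:tw}, its treewidth after adding $o$ is at most $48\rho+20\le t$. The bridges in $G_L$ have treewidth at most $t$ and are attached to cliques of size at most three. Hence $\tw(G_L)\le t+3$.
\end{proof}

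\begin{proof}[Proof of Lemma~\ref{lem:dense}]
For every $v\in U$, compute $L=L(v)$ if it exists, and check (P1), (P2), and $\tw(G_L)\le t+3$. To check (P3), apply Lemma~\ref{lem:mso} to $G_L$ with $p=0$ and $E_0=E(H[N_H(L)])$. A drawing $D$ of $G_L-F$ has excess zero exactly when $|F|+\crn(D)\le\eb(G_L[U_L])$, and in that case all its crossings are clique crossings. So (P3) holds if and only if the lemma returns a pair satisfying this inequality.

This takes time $O_k(n)$ for each $v$. If we find a patch, we apply Lemma~\ref{lem:replace}. Otherwise $\exc(G,U)>k$ by Lemma~\ref{lem:exists}.
\end{proof}

\subsection{Reducing a bridge}

A bridge has at most $k$ crossings, so here the classical argument applies.

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
Let $Q$ be a bridge with $\tw(Q)>t$. If $\exc(G,U)\le k$, then $\crn(Q)\le k$, and $Q$ has at most $27k+3$ attachments by Lemma~\ref{lem:few}. Grohe's algorithm~\cite{Grohe} decides in time $O_k(n^2)$ whether $\crn(Q)\le k$ and, if so, finds a drawing of $Q$ with at most $k$ crossings. We reject if either condition fails.

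By the choice of $t$, we can find in this drawing a nest $Z_1,\dots,Z_{2k+3}$, with discs $\Delta_1\subset\dots\subset\Delta_{2k+3}$, such that the largest disc contains no crossing and no attachment. Every edge of $G$ at a vertex in the interior of this disc is drawn inside it. Let $v$ be a vertex of $Z_1$. We claim that $(G-v,U)$ is equivalent to $(G,U)$. Deleting $v$ cannot increase the excess, so let $D$ be a drawing of $G-v$ of excess at most $k$.

For $2\le j\le2k+2$, consider the plane subgraph induced by the vertices in the interior of $\Delta_{j+1}$. Let $Z_j^*$ be the outer cycle of its block containing $Z_j$. These $2k+1$ cycles are pairwise disjoint and avoid $v$. Every crossing on them is external, so one of them, $Z=Z_j^*$, is uncrossed in $D$.

Let $O$ be the component of $G-V(Z)$ containing $Z_{j+1}$. Since $G$ is connected, $O$ contains every vertex of $G$ that is not in the interior of $\Delta_{j+1}$. By the definition of $Z$, no edge joining two vertices of $Z$ is drawn outside $Z$. For the same reason, every component of $G-V(Z)$ other than $O$ is either drawn inside $Z$ or has only one neighbor on $Z$.

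Keep from $D$ only $Z$, $O$, and the edges between them. As $Z$ is uncrossed, one of its sides is now empty. Copy into this side the plane graph drawn inside $Z$ in the nest, which includes $v$. Each remaining component forms a planar graph together with its single neighbor, and can be added without crossings. We obtain a drawing of $G$ with at most $\crn(D)$ crossings.
\end{proof}

\section{Graphs of bounded treewidth}\label{sec:mso}

\begin{proof}[Proof of Lemma~\ref{lem:mso}]
We build a relational structure from the incidence graph of $G$, with $E_0$ marked. For every edge we add a path with $p$ internal \emph{subdivision vertices} between its ends, each related to that edge. For every pair of disjoint edges whose four ends form a clique, we add an element related to the two edges. Every clique of $G$ lies in a bag of a tree decomposition. Hence the structure has size $O_{w,p}(n)$, can be built in that time, and has treewidth bounded in terms of $w$ and $p$.

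For $0\le q\le p$, consider the following condition on a set $F$ of edges and a set $\mathcal K$ of pairs of edges from the structure. First, $F\subseteq E_0$, and the pairs in $\mathcal K$ are disjoint from each other and from $F$. Second, there are distinct subdivision vertices $x_1,y_1,\dots,x_q,y_q$, on edges used by neither $F$ nor $\mathcal K$, such that:
\begin{itemize}
\item $x_i$ and $y_i$ lie on disjoint edges, and distinct indices $i$ give distinct pairs of edges;
\item the graph obtained from the subdivision of $G-F$ by replacing each pair in $\mathcal K$ with a vertex adjacent to its four ends, and by identifying each $x_i$ with $y_i$, is planar.
\end{itemize}
This graph is definable from the structure and the chosen elements, and planarity is expressed by excluding the minors $K_5$ and $K_{3,3}$. So the condition is expressible in monadic second-order logic. By the theorem of Arnborg, Lagergren, and Seese~\cite{ALS}, on structures of bounded treewidth one can find in linear time sets that satisfy a fixed monadic second-order formula and minimize a linear function of their sizes. We use it to minimize $|F|+|\mathcal K|+q$ over all $q\le p$.

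Every pair $(F',D')$ as in the statement gives a solution of value $|F'|+\crn(D')$. Conversely, given a solution, a planar embedding of the graph above gives a drawing of $G-F$ in which edges meet internally only at the $|\mathcal K|+q$ chosen points. Where two edges touch without crossing, we pull them apart. The drawing is simple and has at most $|\mathcal K|+q$ crossings.
\end{proof}

\section{Conclusion}\label{sec:concl}

The function $f$ in Theorem~\ref{thm:sub} comes from a logical meta-theorem and is very large. The algorithm ends with a graph of treewidth $O((k+1)^{3/2})$, so it is natural to ask for the running time $2^{k^{O(1)}}n^{O(1)}$.

One may also ask for stronger guarantees. If $H_1,\dots,H_s$ are edge-disjoint subgraphs of $G$, each with at least three vertices, then $\crn(G)\ge\sum_i\eb(H_i)$. We do not know whether the crossing number is \textsf{FPT} above this sum when $s$ is unbounded. The same question can be asked about the bound $m-2n+4$ for triangle-free graphs. Our argument does not apply to it, because Lemma~\ref{lem:cycle} relies on triangular faces.

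\begin{thebibliography}{99}
\bibitem{ALS} S. Arnborg, J. Lagergren, and D. Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms} 12 (1991).
\bibitem{Bodlaender} H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25 (1996).
\bibitem{Brandenburg} F. J. Brandenburg. On 4-map graphs and 1-planar graphs and their recognition problem. arXiv:1509.03447.
\bibitem{CM} S. Cabello and B. Mohar. Adding one edge to planar graphs makes crossing number and 1-planarity hard. \emph{SIAM J. Comput.} 42 (2013).
\bibitem{CGP} Z.-Z. Chen, M. Grigni, and C. H. Papadimitriou. Recognizing hole-free 4-map graphs in cubic time. \emph{Algorithmica} 45 (2006).
\bibitem{CH} \'E. Colin de Verdi\`ere and P. Hlin\v{e}n\'y. A unified FPT framework for crossing number problems. arXiv:2410.00206.
\bibitem{FGMT} F. V. Fomin, P. A. Golovach, L. Morelle, and D. M. Thilikos. $\mathcal H$-planarity and parametric extensions: when modulators act globally. arXiv:2507.08541.
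\bibitem{GJ} M. R. Garey and D. S. Johnson. Crossing number is NP-complete. \emph{SIAM J. Algebraic Discrete Methods} 4 (1983).
\bibitem{GHMTZ} J. P. Gollin, K. Hendrey, A. Methuku, C. Tompkins, and X. Zhang. Counting cliques in 1-planar graphs. arXiv:2109.02906.
\bibitem{Grohe} M. Grohe. Computing crossing numbers in quadratic time. \emph{J. Comput. Syst. Sci.} 68 (2004).
\bibitem{GM} G. Gutin and M. Mnich. A survey on graph problems parameterized above and below guaranteed values. arXiv:2207.12278.
\bibitem{HK} P. Hlin\v{e}n\'y and L. Khazaliya. Crossing number is NP-hard for constant path-width (and tree-width). \emph{ISAAC} 2024.
\bibitem{HS} P. Hlin\v{e}n\'y and A. Sankaran. Exact crossing number parameterized by vertex cover. arXiv:1906.06048.
\bibitem{KR} K. Kawarabayashi and B. Reed. Computing crossing number in linear time. \emph{STOC} 2007.
\bibitem{LPSSXZ} D. Lokshtanov, F. Panolan, S. Saurabh, R. Sharma, J. Xue, and M. Zehavi. Crossing number in slightly superexponential time. \emph{SODA} 2025.
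\bibitem{MR} M. Mahajan and V. Raman. Parameterizing above guaranteed values: MaxSat and MaxCut. \emph{J. Algorithms} 31 (1999).
\bibitem{RS3} N. Robertson and P. D. Seymour. Graph minors. III. Planar tree-width. \emph{J. Combin. Theory Ser. B} 36 (1984).
\bibitem{RS13} N. Robertson and P. D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63 (1995).
\bibitem{RST} N. Robertson, P. D. Seymour, and R. Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62 (1994).
\bibitem{Thomassen} C. Thomassen. Triangulating a surface with a prescribed graph. \emph{J. Combin. Theory Ser. B} 57 (1993).
\end{thebibliography}

\end{document}
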